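\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Non-strict saddles in deep linear networks]
{Non-strict saddles and almost everywhere convergence in deep linear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It has been conjectured that the gradient flow of a deep linear network converges to a global minimizer from almost every initial point. This was known for two layers. With more layers there are saddle points at which no Lyapunov exponent is positive. For generic data we prove the conjecture for networks of any depth with scalar output, for all networks with three layers, and for all networks with complex weights. The results also hold for gradient descent with a small constant step. The real case with at least four layers and no width equal to one remains open.
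\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find the limit, for a typical initial point, of the gradient flow and of gradient descent,
$$\dot W=-\nabla f(W),\qquad W(n+1)=W(n)-\eta\nabla f(W(n)),$$
when $f$ is the loss of a linear network with $N$ layers,
\begin{equation}\label{loss}
f(W_1,\dots,W_N)=\tfrac12\|W_N\cdots W_1X-Y\|^2 .
\end{equation}
The initial point is not assumed to be small, balanced or close to a minimizer.

The critical points of \eqref{loss} were described for $N=2$ by Baldi and Hornik~\cite{BH}. Kawaguchi~\cite{Ka} showed that local minima are global at every depth. He also observed that for $N\ge3$ there are \emph{non-strict} saddle points, where the Hessian has no negative eigenvalue. These were classified by Achour, Malgouyres and Gerchinovitz~\cite{AMG}.

Strict saddles attract only a null set, by the center-stable manifold theorem; see Lee et al.~\cite{Lee}. Nonautonomous versions of that theorem now cover varying step sizes~\cite{PPW,MB} and stochastic methods~\cite{QMMZ}. They all need a negative eigenvalue at the limit point, and without one the conclusion can fail.

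Chitour, Liao and Couillet~\cite{CLC} conjectured that, for almost all data and initial points, the gradient flow of \eqref{loss} nevertheless converges to a global minimizer. They proved this for $N=2$. Bah, Rauhut, Terstiege and Westdickenberg~\cite{BRTW} proved for every $N$ that the limiting product is almost always optimal among the matrices of \emph{some} rank $k\ge0$. They conjectured that $k$ is maximal. Nguegnang, Rauhut and Terstiege~\cite{NRT} obtained the corresponding theorem for gradient descent, with the same question left open.

For $N\ge3$, convergence to a global minimizer is known under conditions on the initial point. These include exact or approximate balancedness together with further hypotheses~\cite{ACGH,Ef}, sufficient imbalance~\cite{MVM}, and random initialization of very wide networks~\cite{DH}.

We prove the conjecture, for the flow and for gradient descent, when the output is scalar (more generally, when some width is one) and when $N=3$. For complex weights we prove it for all depths and widths. We know of no earlier result covering almost every initial point in any of these three classes. We do not settle the remaining real case. There we only prove $k\ge1$, and we identify the estimate that fails.

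The starting point is an idea of Bento and Silva~\cite{BS}. When Lyapunov exponents vanish, stable manifolds can still be obtained by measuring the splitting with a slower growth rate and working in balls that shrink at a matching rate. Let $\lambda_n\to0$ be the size of the most negative eigenvalue of the Hessian along an orbit. Our growth rate is $\exp(c\sum_{i<n}\lambda_i)$, and our balls have radius proportional to $\lambda_n$. Since no dichotomy along the whole orbit is known, we use the idea on finite time windows. It yields $\sum\lambda_n^2<\infty$ for almost every orbit that stays near the saddle. This bounds the loss of volume in the center directions, and the classical argument based on Liouville's theorem then excludes convergence.

Section~\ref{sec:main} contains the main theorem and a general criterion for the avoidance of a non-strict saddle. Examples follow in Section~\ref{sec:ex}. The criterion is proved in Section~\ref{sec:crit} and the main theorem in Section~\ref{sec:net}. Section~\ref{sec:loss} treats other loss functions.

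\section{Main Result}\label{sec:main}

Let $\K=\R$ or $\C$, let $N\ge2$, and let $W_j\in\K^{d_j\times d_{j-1}}$. Matrix spaces carry the Frobenius norm and are regarded as real Euclidean spaces. Put
$$r=\min\{d_0,\dots,d_N\},\qquad W_{j:i}=W_j\cdots W_i,\qquad \pi(W)=W_{N:1},$$
where an empty product is the identity. We assume that the data $X\in\K^{d_0\times p}$ and $Y\in\K^{d_N\times p}$ satisfy
\begin{equation}\label{data}
\begin{gathered}
\Sigma=XX^*\text{ is invertible, and}\\
Q=YX^*\Sigma^{-1/2}\text{ has $\min\{d_0,d_N\}$ distinct nonzero singular values.}
\end{gathered}
\end{equation}
This holds for almost all data when $p\ge d_0$.

\begin{theorem}\label{thm:main}
Let $f$ be given by \eqref{loss} and assume \eqref{data}. Suppose that one of the following holds:
$$\text{\rm(a)}\ \ r=1,\qquad\text{\rm(b)}\ \ N\le3,\qquad\text{\rm(c)}\ \ \K=\C .$$
Then, from Lebesgue almost every initial point, the gradient flow converges exponentially fast to a global minimizer of $f$. For every bounded set $\Omega$ there is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$, the same holds for gradient descent from almost every point of $\Omega$.

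If none of {\rm(a)--(c)} holds, then in both settings almost every trajectory converges to a point with $\pi(W)\ne0$.
\end{theorem}

To state the criterion, let $f$ be any real analytic function on $\R^d$. Write $H=\nabla^2f$, let $h_1\le\dots\le h_d$ be the eigenvalues of $H$, and put
$$g=\|\nabla f\|,\qquad\lambda=\max\{0,-h_1\}.$$
These functions are locally Lipschitz. Let $F$ be either $x\mapsto x-\eta\nabla f(x)$ or the time-$\eta$ map of the gradient flow. We call a critical point \emph{avoided} if it has a neighborhood such that the points whose whole forward orbit lies in it form a null set.

We shall use the following standard observation.
\begin{equation}\label{count}
\parbox{.85\textwidth}{If $F$ is a local diffeomorphism at each point of a set $\cK$, then the points whose orbit stays in $\cK$ and converges to an avoided point form a null set.}
\end{equation}
Indeed, countably many of the neighborhoods cover all avoided points, and local diffeomorphisms pull null sets back to null sets.

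\begin{theorem}\label{thm:crit}
Let $x^\circ$ be a critical point with $H(x^\circ)\ge0$ and $\eta\|H(x^\circ)\|_{\rm op}<1$. Let $m=\dim\ker H(x^\circ)\ge1$. Suppose that, in a neighborhood of $x^\circ$, the critical set has zero $m$-dimensional Hausdorff measure and
\begin{equation}\label{trace}
h_1+\dots+h_m\le C(\lambda^2+g)
\end{equation}
for some constant $C$. Then $x^\circ$ is avoided.
\end{theorem}

\section{Examples}\label{sec:ex}

The first example illustrates condition \eqref{trace}. The other two show why neither exponential instability nor the conservation laws of the flow suffice to prove Theorem~\ref{thm:main}.

\begin{example}\rm
If $f$ is harmonic and nonconstant, then $H(x^\circ)\ge0$ forces $m=d$, and the left side of \eqref{trace} is zero. Thus all its non-strict saddles are avoided. For $f(x)=x^3$, condition \eqref{trace} fails, and the origin attracts an interval.
\end{example}

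\begin{example}\rm
Let $f=\frac12(w_1\cdots w_N+1)^2$ with $N\ge3$. The flow lines with $w_1=\dots=w_N=w>0$ converge to the saddle at the origin, and $w^{N-2}\sim1/((N-2)t)$. Along them $\lambda\sim1/((N-2)t)$, and all Lyapunov exponents are zero.
\end{example}

\begin{example}\rm
The flow conserves the matrices
\begin{equation}\label{D}
D_j=W_{j+1}^*W_{j+1}-W_jW_j^*,\qquad 1\le j<N.
\end{equation}
Their values at non-strict saddles can fill an open set. Take $\K=\R$, $N=3$, all $d_j=2$, $X=I$ and $Y=\diag(2,1)$. Let $W_j=s_ju_jv_j^*$ with unit vectors $u_j,v_j$ and $v_1=u_3=(1,0)^*$. Let $\theta_j$ be the angle between $u_j$ and $v_{j+1}$. If $s_1s_2s_3\cos\theta_1\cos\theta_2=2$, then $W$ is a critical point with $f=1/2$, and $H\ge0$ by Lemma~\ref{lem:hess} below. Moreover,
$$\tr D_j=s_{j+1}^2-s_j^2,\qquad\det D_j=-s_j^2s_{j+1}^2\sin^2\theta_j .$$
To obtain prescribed traces $t_j$ and determinants $-\delta_j<0$, we need $s=s_2^2>0$ with
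$$(s(s-t_1)-\delta_1)(s(s+t_2)-\delta_2)=4s$$
and both factors positive. Such an $s$ exists by the intermediate value theorem. After rotating the hidden layers, every pair of indefinite symmetric matrices occurs.
\end{example}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

For the moment let $x^\circ$ be any critical point with $\eta\|H(x^\circ)\|_{\rm op}<1$. Let $\cU$ be a small closed ball centered at $x^\circ$. Positive constants $c,C$ may change from line to line and do not depend on the orbit. We write $x_n=F^n(x)$, $g_n=g(x_n)$ and $\lambda_n=\lambda(x_n)$.

Put $\varphi(s)=1-\eta s$ for gradient descent and $\varphi(s)=e^{-\eta s}$ for the flow. On a neighborhood of $\cU$ we have $\varphi(H)>0$ and
\begin{equation}\label{F}
\begin{gathered}
\|F(x)-x\|\le Cg(x),\qquad f(x)-f(F(x))\ge c\,g(x)^2,\\
DF(x)=\varphi(H(x))+O(g(x)).
\end{gathered}
\end{equation}
For gradient descent this follows from Taylor's formula. For the flow, Gronwall's inequality gives $g(x(t))\asymp g(x)$ on $[0,\eta]$. Hence $x(t)-x$ and $H(x(t))-H(x)$ are $O(g(x))$, and \eqref{F} follows.

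The first lemma is a finite-time stable manifold estimate in a ball whose radius is matched to the rate of expansion, in the spirit of~\cite{BS}.

\begin{lemma}\label{lem:stable}
There are $\eps\in(0,1)$ and $c>0$ with the following property. Let $q\in\cU$ satisfy $\lambda(q)>0$ and $g(q)\le\eps\lambda(q)$. Then there is a subspace $V\ne0$, spanned by eigenvectors of $H(q)$ with negative eigenvalues, such that if $x_i$ and $x_i'$ lie within $\eps\lambda(q)$ of $q$ for $0\le i\le\tau$, the components $u\in V$ and $v\in V^\perp$ of $x-x'$ satisfy
$$\|u\|\le\|v\|+e^{-c\lambda(q)\tau}.$$
\end{lemma}

\begin{proof}
Divide $(-\lambda(q),0)$ into $d$ open intervals of equal length. One of them, $(s_1,s_2)$, contains no eigenvalue of $H(q)$. Let $V$ correspond to the eigenvalues that are at most $s_1$, and put $\kappa=\eta\lambda(q)/(5d)$. The matrix $\varphi(H(q))$ expands $V$ by at least $\varphi(s_1)$ and has norm at most $\varphi(s_2)$ on $V^\perp$. Also $\varphi(s_2)\ge1$ and $\varphi(s_1)-\varphi(s_2)\ge5\kappa$.

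If $\eps$ is small, \eqref{F} gives $\|DF-\varphi(H(q))\|_{\rm op}\le\kappa$ on the ball of radius $\eps\lambda(q)$ about $q$. Let $u_i,v_i$ be the components of $x_i-x_i'$. If $\|u_i\|\ge\|v_i\|$ and $i<\tau$, then
$$\|u_{i+1}\|\ge(\varphi(s_1)-2\kappa)\|u_i\|,\qquad\|v_{i+1}\|\le(\varphi(s_2)+2\kappa)\|u_i\|.$$
By induction, $\|u\|\ge\|v\|$ implies $(1+3\kappa)^\tau\|u\|\le\|u_\tau\|\le2\eps\lambda(q)\le1$.
\end{proof}

Taking $q=x^\circ$ and $\tau\to\infty$, we recover the known fact that strict saddles are avoided: the points whose orbits stay near $x^\circ$ lie on a Lipschitz graph over a subset of $V^\perp$.

From now on assume the hypotheses of Theorem~\ref{thm:crit}. The next lemma is a standard consequence of the \L ojasiewicz inequality~\cite{Lo}, which states that $|f-f(x^\circ)|^\theta\le Cg$ near $x^\circ$ for some $\theta\in(1/2,1)$.

\begin{lemma}\label{lem:length}
There is $\sigma>0$ such that every orbit contained in $\cU$ converges to a critical point $x_\infty$, and
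$$\|x_n-x_\infty\|+\sum_{i\ge n}g_i\le C(n+1)^{-\sigma}.$$
\end{lemma}

\begin{proof}
By \eqref{F}, $g_n\to0$. Hence $e_n=f(x_n)-f(x^\circ)$ decreases to zero, and $e_n=0$ implies $g_n=0$. From $e_n-e_{n+1}\ge cg_n^2$ and $g_n\ge ce_n^\theta$ we obtain, by concavity and convexity respectively,
$$e_n^{1-\theta}-e_{n+1}^{1-\theta}\ge cg_n,\qquad e_{n+1}^{1-2\theta}-e_n^{1-2\theta}\ge c,$$
the latter as long as $e_{n+1}>0$. Summing gives the claim with $\sigma=(1-\theta)/(2\theta-1)$.
\end{proof}

Let $E=\ker H(x^\circ)$, with orthogonal projection $\Pi$. For $x\in\cU$ let $E_x$ be the spectral subspace of $H(x)$ for $h_1,\dots,h_m$. Its orthogonal projection $\Pi_x$ is Lipschitz in $x$, and we may assume $\|\Pi_x-\Pi\|_{\rm op}\le1/10$. Consider the cone
$$\cC=\{w\ne0:\|w-\Pi w\|\le\|w\|/10\}.$$
Then
\begin{equation}\label{cone}
\|w-\Pi_xw\|\le\|w\|/5\qquad(w\in\cC,\ x\in\cU).
\end{equation}
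The matrix $DF(x^\circ)$ is the identity on $E$ and an invertible strict contraction on $E^\perp$. So, if $\cU$ is small, every average of values of $DF$ on $\cU$ is invertible and maps $\cC$ into itself.

Fix a translate $P$ of $E$. Let $\cS$ be the Borel set of $x\in P$ whose orbit stays in $\cU$ and satisfies $\lambda(x_\infty)=0$. For distinct $x,x'\in\cS$ we have $x_n-x_n'\in\cC$, so $\Pi F^n$ is injective on $\cS$. Denote $m$-dimensional Lebesgue measure by $\vol$, and put
$$\Lambda_n=\sum_{i<n}\lambda_i^2 .$$

\begin{lemma}\label{lem:jac}
If $\cS'\subset\cS$ is a Borel set on which $1+\Lambda_n\le l$, then
$$\vol(\cS')\le e^{Cl}\vol(\Pi F^n\cS').$$
\end{lemma}

\begin{proof}
Let $x\in\cS'$ and $T_i=DF^i(x)E\subset\cC\cup\{0\}$. By \eqref{cone}, the restrictions of $\Pi$ and $\Pi_{x_i}$ to $T_i$ have uniformly bounded inverses. So the Jacobian $J_n$ of $\Pi F^n|_P$ at $x$ is at least $c\prod_{i<n}|\det L_i|$, where
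$$L_i=\Pi_{x_{i+1}}DF(x_i)(\Pi_{x_i}|_{T_i})^{-1}\colon E_{x_i}\to E_{x_{i+1}} .$$
By \eqref{F}, $\Pi_{x_{i+1}}DF(x_i)=\varphi(H(x_i))\Pi_{x_i}+O(g_i)$. Therefore
$$\log|\det L_i|\ge-\eta\sum_{j\le m}h_j(x_i)-C\sum_{j\le m}h_j(x_i)^2-Cg_i .$$
Since all $h_j\ge-\lambda$, condition \eqref{trace} gives $|h_j|\le C(\lambda+g)$ for $j\le m$. Using \eqref{trace} once more, we get $\log|\det L_i|\ge-C(\lambda_i^2+g_i)$. Thus $J_n\ge e^{-Cl}$ by Lemma~\ref{lem:length}. The change of variables formula applies because $\Pi F^n$ is injective on $\cS'$.
\end{proof}

Fix $C_1\ge1$ such that $\|x_{i+1}-x_i\|$ and $|\lambda_{i+1}-\lambda_i|$ are at most $C_1g_i$ for orbits in $\cU$. Put $\rho=\eps/(4C_1)$. A pair of integers $(n,\tau)$ with $\tau\ge0$ is a \emph{window} for $x$ if
$$\sum_{n\le i<n+\tau}g_i\le\rho\lambda_n .$$
The window is \emph{long} if, in addition,
\begin{equation}\label{long}
1\le\tau\le n\qquad\text{and}\qquad\lambda_n\tau\ge n^{\sigma/2}(1+\Lambda_n).
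\end{equation}

\begin{lemma}\label{lem:windows}
If $x\in\cS$ and $\Lambda_\infty=\infty$, then $x$ has long windows $(n,\tau)$ with arbitrarily large $n$.
\end{lemma}

\begin{proof}
There are infinitely many $j$ such that, with $t=2^j$,
\begin{equation}\label{block}
\Lambda_{2t}-\Lambda_t\ge j^{-2}(1+\Lambda_{2t}).
\end{equation}
Otherwise $1+\Lambda_{2t}\le(1-j^{-2})^{-1}(1+\Lambda_t)$ for all large $j$, and $\Lambda_\infty$ would be finite.

For such a $j$, cut $\{t,\dots,2t-1\}$ from left to right into pieces $\{n,\dots,n+\tau\}$, each time taking the largest $\tau$ for which the piece fits and $(n,\tau)$ is a window. Every piece except possibly the last satisfies $\rho\lambda_n<g_n+\dots+g_{n+\tau}$. For the last piece, $\lambda_n\le Ct^{-\sigma}$ because $\lambda(x_\infty)=0$. By Lemma~\ref{lem:length}, the sum of $\lambda_n$ over the left endpoints is thus at most $Ct^{-\sigma}$. On each piece $\lambda_i\le2\lambda_n$. Hence
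$$\Lambda_{2t}-\Lambda_t\le4\sum_{\rm pieces}\lambda_n^2(\tau+1)\le Ct^{-\sigma}\max_{\rm pieces}\lambda_n(\tau+1).$$
By \eqref{block}, some piece has $\lambda_n(\tau+1)\ge ct^\sigma j^{-2}(1+\Lambda_n)$. Since $\lambda_n$ is bounded and $\tau<t\le n<2t$, this gives \eqref{long} for large $j$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\Lambda_\infty<\infty$ for $\vol$-almost every $x\in\cS$.
\end{lemma}

\begin{proof}
For integers $n,l\ge1$, let $\cS_{n,l}$ be the set of $x\in\cS$ that have a long window starting at $n$ and satisfy $l\le1+\Lambda_n<l+1$. Cover $\cS_{n,l}$ by at most $Cn^{2d+1}$ Borel subsets, in each of which the points share a long window $(n,\tau)$ and have $x_n$ in a common cube of side $n^{-2}$.

Let $\cS'$ be one of these subsets and choose $q\in F^n\cS'$. Then $\lambda(q)\ge1/n$ and $g(q)\le\rho\lambda(q)$. If $n$ is large, every $x\in\cS'$ has $\lambda_n\le2\lambda(q)$, and so
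$$\|x_{n+i}-q\|\le\sqrt d\,n^{-2}+2C_1\rho\lambda(q)\le\eps\lambda(q)\qquad(0\le i\le\tau).$$
Thus Lemma~\ref{lem:stable} applies at $q$, and its subspace $V$ lies in $E_q$. For $x,x'\in\cS'$ write
$$w=x_n-x_n'=u+v'+v'',\qquad u\in V,\quad v'\in E_q\cap V^\perp,\quad v''\in E_q^\perp .$$
Put $\delta=\exp(-cn^{\sigma/2}l)$. By Lemma~\ref{lem:stable}, \eqref{long} and \eqref{cone},
$$\|w\|\le2\|v'+v''\|+\delta\le2\|v'\|+\tfrac25\|w\|+\delta .$$
So $\|w\|\le4\|v'\|+2\delta$. As $\dim(E_q\cap V^\perp)\le m-1$, the set $F^n\cS'$ is covered by $C\delta^{1-m}$ sets of diameter at most $6\delta$. Therefore $\vol(\Pi F^n\cS')\le C\delta$, and Lemma~\ref{lem:jac} gives
$$\vol(\cS_{n,l})\le Cn^{2d+1}\exp\bigl(Cl-cn^{\sigma/2}l\bigr).$$
This is summable over all $l\ge1$ and all sufficiently large $n$. The Borel--Cantelli lemma and Lemma~\ref{lem:windows} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
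The image under $\Pi$ of the critical set in $\cU$ is compact and has zero volume. By Lemma~\ref{lem:length}, $\Pi F^n\cS$ lies in its $Cn^{-\sigma}$-neighborhood. So $\vol(\Pi F^n\cS)\to0$. Letting $n\to\infty$ in Lemma~\ref{lem:jac}, we see that $\{x\in\cS:1+\Lambda_\infty\le l\}$ has zero volume for every $l$. By Lemma~\ref{lem:sum}, $\vol(\cS)=0$.

Since $P$ was arbitrary, Fubini's theorem shows that the points whose orbit stays in $\cU$ and has $\lambda(x_\infty)=0$ form a null set. The other orbits in $\cU$ converge to strict saddles, and \eqref{count} applies to them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:net}

For the local analysis we change coordinates. Replace $W_1$ by $W_1\Sigma^{1/2}$. If $d_N>d_0$, also reverse the order of the layers and take adjoints. Then $d_N\le d_0$ and, up to a constant,
$$f(W)=\tfrac12\|\pi(W)-Q\|^2 .$$
The squared norm on the parameter space becomes
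\begin{equation}\label{norm}
\|\xi_1M\|^2+\sum_{1<j<N}\|\xi_j\|^2+\|M'\xi_N\|^2
\end{equation}
with invertible matrices $M,M'$. Gradients, eigenvalues and traces of quadratic forms refer to this norm.

Differentiating $f$ along $W_N\mapsto(I+tL)W_N$ and $W_1\mapsto W_1(I+tL)$, for arbitrary $L$, gives locally
\begin{equation}\label{crit}
(Q-\pi)\pi^*=O(g),\qquad\pi^*(Q-\pi)=O(g).
\end{equation}
Fix a critical point $W^\circ$, and let $k$ be the rank of $\pi(W^\circ)$. By \eqref{crit} there are orthogonal splittings $U_0\oplus K_0$ and $U_N\oplus K_N$ of the input and output spaces in which
$$\pi(W^\circ)=\diag(A,0),\qquad Q=\diag(A,G),$$
with $A$ invertible of size $k$. Empty blocks are allowed. Near $W^\circ$ write
$$\pi(W)=\begin{pmatrix}A+\alpha&\beta\\ \gamma&S\end{pmatrix},\qquad y(W)=(\alpha,\beta,\gamma).$$
The variations just used show that $y$ is a submersion. So $\cM=\{y=0\}$ is an analytic manifold near $W^\circ$.

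For $W\in\cM$ let $U_j=W_{j:1}U_0$, and let $K_j$ be the preimage of $K_N$ under $W_{N:j+1}$. Since $A$ is invertible, $\K^{d_j}=U_j\oplus K_j$. This splitting depends continuously on $W$ but need not be orthogonal. In it, the layers and an arbitrary variation $\xi$ have the form
$$W_j=\diag(A_j,Z_j),\qquad\xi_j=\begin{pmatrix}a_j&b_j\\c_j&z_j\end{pmatrix},$$
with $A_{N:1}=A$ and $Z_{N:1}=S$. The blocks of $D\pi(W)\xi$ are
\begin{equation}\label{dots}
\begin{aligned}
\dot\alpha&=\sum_jA_{N:j+1}a_jA_{j-1:1},&\qquad\dot\beta&=\sum_jA_{N:j+1}b_jZ_{j-1:1},\\
\dot\gamma&=\sum_jZ_{N:j+1}c_jA_{j-1:1},&\dot S&=\sum_jZ_{N:j+1}z_jZ_{j-1:1}.
\end{aligned}
\end{equation}
Put $R=G-S$ and define the quadratic forms
\begin{align*}
H_0(\xi)&=\|\dot\alpha\|^2+\|\dot\beta\|^2+\|\dot\gamma\|^2-2\re\tr(R^*\dot\gamma A^{-1}\dot\beta),\\
B_{ij}(\xi)&=-2\re\tr(R^*Z_{N:j+1}z_jZ_{j-1:i+1}z_iZ_{i-1:1}),\qquad B=\sum_{i<j}B_{ij}.
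\end{align*}

\begin{lemma}\label{lem:hess}
On $\cM$, near $W^\circ$, we have $H=H_0+\|\dot S\|^2+B+O(g)$.
\end{lemma}

\begin{proof}
Since $Q-\pi=\diag(0,R)$, differentiation gives
$$H(\xi)=\|D\pi\,\xi\|^2+B(\xi)-2\re\sum_{i<j}\tr(R^*Z_{N:j+1}c_jA_{j-1:i+1}b_iZ_{i-1:1}).$$
On the other hand,
$$\dot\gamma A^{-1}\dot\beta=\sum_{i,j}Z_{N:j+1}c_jA_{j-1:1}A_{i:1}^{-1}b_iZ_{i-1:1}.$$
The terms with $i<j$ agree. For $i\ge j$, the trace against $R^*$ contains the factor
$$Z_{i-1:1}R^*Z_{N:j+1}=Z_{i-1:j}\,(Z_{j-1:1}R^*Z_{N:j+1}).$$
Up to sign, the matrix in parentheses represents the derivative of $f$ with respect to $z_j$. It is therefore $O(g)$.
\end{proof}

From now on suppose $H(W^\circ)\ge0$. The first assertion of the next lemma is known; see~\cite{BRTW,AMG}.

\begin{lemma}\label{lem:gap}
Every singular value of $A$ exceeds every singular value of $G$. Moreover, $y=O(g)$ near $W^\circ$.
\end{lemma}

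\begin{proof}
At $W^\circ$, take $\xi$ with only $b_1$ and $c_N$ nonzero. Then $H(\xi)=H_0(\xi)$, and $\dot\beta,\dot\gamma$ are arbitrary. Choosing them of rank one gives $\|G\|_{\rm op}\|A^{-1}\|_{\rm op}\le1$. The inequality is strict by \eqref{data}.

The blocks of \eqref{crit} show that $\alpha A^*$, $\gamma A^*-G\beta^*$ and $A^*\beta-\gamma^*G$ are all $O(g)+o(\|y\|)$ as $W\to W^\circ$. By the strict inequality, these three expressions form an injective linear function of $y$. Hence $y=O(g)$.
\end{proof}

In particular, on $\cM$ near $W^\circ$ the form $H_0$ is nonnegative, its kernel is the tangent space $T=T_W\cM$, and its nonzero eigenvalues are bounded away from zero. Let $\omega$ be the norm of $B$.

\begin{lemma}\label{lem:reduce}
If $k<r$, then $\omega(W^\circ)=0$. If in addition
\begin{equation}\label{trB}
\tr(B|_T)=O(\omega^2)\qquad\text{on $\cM$ near }W^\circ,
\end{equation}
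then \eqref{trace} and the condition on the critical set in Theorem~\ref{thm:crit} hold at $W^\circ$.
\end{lemma}

\begin{proof}
As $k<r$, all $K_j$ are nonzero. Testing on blocks $z_i,z_j$ of rank one gives $\omega\asymp\max\|B_{ij}\|$ and
\begin{equation}\label{Bij}
\|B_{ij}\|\asymp\|Z_{j-1:i+1}\|\,\|Z_{i-1:1}R^*Z_{N:j+1}\|.
\end{equation}
By \eqref{data} and $d_N\le d_0$, the matrix $G^*$ is injective. So $R^*$ is uniformly injective, and $\|B_{1j}\|\asymp\|Z_{j-1:2}\|\,\|Z_{N:j+1}\|$. For $j\ge2$ this bounds the coefficient of $z_j$ in $\dot S$. The coefficient $Z_{N:2}$ of $z_1$ is $O(\|B_{12}\|)$. Hence
\begin{equation}\label{dS}
\|\dot S\|\le C\max_j\|B_{1j}\|\,\|\xi\|\le C\omega\|\xi\|.
\end{equation}

At a critical point in $\cM$ we have $R^*Z_{N:2}=0$, and so $Z_{N:2}=0$. At $W^\circ$, restrict $H$ to the vectors having only $z$-blocks. There $H=\|\dot S\|^2+B$ is nonnegative and affine in $z_1$. This forces all $B_{1j}$ to vanish, and then $\dot S=0$ by \eqref{dS}. Now $B$ is nonnegative and affine in each $z_j$, so $B=0$. Thus $\omega(W^\circ)=0$, $H(W^\circ)=H_0$ and $m=\dim_\R\cM\ge1$.

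By Lemma~\ref{lem:gap}, the critical points near $W^\circ$ lie in $\cM$, and they satisfy $S=0$. Varying the $Z_j$ shows that the analytic map $S$ does not vanish identically on $\cM$ near $W^\circ$. So the critical set has zero $m$-dimensional measure there.

By Lemma~\ref{lem:hess} and \eqref{dS}, $H=H_0+B+O(\omega^2+g)$ on $\cM$. For $\xi'\in T$, $\xi''\perp T$ and small $\omega$,
$$(H_0+B)(\xi'+\xi'')\ge B(\xi')-C\omega^2\|\xi'\|^2+c\|\xi''\|^2 .$$
Also $H_0+B=B$ on $T$. By the min-max principle, $h_1,\dots,h_m$ differ from the eigenvalues of $B|_T$ by $O(\omega^2+g)$.

Vectors having only $z$-blocks belong to $T$. Using two such blocks with a suitable sign, we find a unit vector in $T$ with $B\le-c\omega$. Hence $\lambda\ge c\omega-C(\omega^2+g)$, so that $\omega\le C(\lambda+g)$ near $W^\circ$. Together with \eqref{trB}, this proves \eqref{trace} on $\cM$.

Finally, every $W$ near $W^\circ$ is within $O(g(W))$ of $\cM$, by Lemma~\ref{lem:gap}. Since $h_j$, $\lambda$ and $g$ are Lipschitz, \eqref{trace} holds in a full neighborhood.
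\end{proof}

\begin{lemma}\label{lem:cases}
Let $k<r$. Then \eqref{trB} holds if $k=0$, if $\K=\C$, or if $N\le3$.
\end{lemma}

\begin{proof}
If $k=0$, then $T$ is the whole parameter space. This is the orthogonal sum of the layers, and $B$ vanishes on each layer. So the trace is zero.

If $\K=\C$, then $y$ is holomorphic, so $T$ is a complex subspace. Multiplication by $\sqrt{-1}$ is an isometry of $T$ that changes the sign of $B$. Again the trace is zero.

If $N=2$, then \eqref{Bij} contradicts $\omega(W^\circ)=0$, so this case does not occur.

Let $N=3$. By \eqref{Bij}, the matrices $Z_3$, $Z_2$ and $Z_1R^*$ are $O(\omega)$. In the equations $\dot\alpha=\dot\beta=\dot\gamma=0$ defining $T$, drop the terms of \eqref{dots} that contain $Z_2$ or $Z_3$. This gives the subspace
$$T'=\{\dot\alpha=0,\ \ A_2b_1+b_2Z_1=0,\ \ c_3=0\}.$$
Since $Dy$ is uniformly surjective, the orthogonal projections onto $T$ and $T'$ differ by $O(\omega)$. So the traces of $B$ on $T$ and $T'$ differ by $O(\omega^2)$.

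The space $T'$ contains the mutually orthogonal subspaces
$$T_1=\{\xi_2=\xi_3=0,\ \operatorname{ran}\xi_1\subset K_1\},\qquad T_3=\{\xi_1=\xi_2=0,\ \xi_3U_2=0\},$$
and $B$ vanishes on each of them. Let $\xi\in T'$ be a unit vector orthogonal to both. By \eqref{norm}, $\operatorname{ran}\xi_1\subset K_1^\perp$ and $\xi_3U_2^\perp=0$.

The $K_3$-component of $\xi_3$ vanishes on $U_2^\perp$, and it vanishes on $U_2$ because $c_3=0$. Hence $z_3=0$. The space $K_1^\perp$ is the graph of a uniformly bounded map $L\colon U_1\to K_1$. Hence
$$z_1R^*=Lb_1R^*=-LA_2^{-1}b_2Z_1R^*=O(\omega).$$
It follows that $B(\xi)=-2\re\tr(Z_3z_2z_1R^*)=O(\omega^2)$. Summing over an orthonormal basis of $T'$ adapted to $T_1$ and $T_3$ gives \eqref{trB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first recall why trajectories are bounded (compare~\cite{CLC,BRTW,NRT}), using the original coordinates. If all the matrices \eqref{D} vanish, then $\pi^*\pi=(W_1^*W_1)^N$ and all layers have the same norm. So $D_1,\dots,D_{N-1},\pi$ vanish together only at $W=0$. By homogeneity,
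\begin{equation}\label{proper}
\|W\|\le C\Bigl(\|\pi(W)\|^{1/N}+\sum_j\|D_j\|^{1/2}\Bigr).
\end{equation}
Let $b$ bound $f$ and all $\|D_j\|$ on $\Omega$. As $\Sigma$ is invertible, the set
$$\cK=\{f\le b,\ \max_j\|D_j\|\le3b\}$$
is compact. Choose $\eta_0\le1$ such that $\eta_0g\le1$ on $\cK$ and $\eta_0\|H\|_{\rm op}\le1$ within distance one of $\cK$. Let $\eta<\eta_0$.

The partial gradients satisfy $W_{j+1}^*\nabla_{j+1}f=(\nabla_jf)W_j^*$. Hence the flow conserves $D_j$, and a descent step changes $D_j$ by at most $\eta^2g^2$ in norm. A descent step from a point of $\cK$ lowers $f$ by at least $\eta g^2/2$. By induction, $D_j$ changes by at most $2b$ in total, and orbits from $\Omega$ stay in $\cK$. The map $F$ is a local diffeomorphism at each point of $\cK$.

For an analytic function, a gradient flow line either converges or tends to infinity in norm. The same holds for a gradient descent sequence that lowers $f$ by at least $cg^2$ at each step~\cite{AMA}. So each trajectory converges to a critical point $W^\circ$.

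Strict saddles are avoided. By Lemmas~\ref{lem:reduce} and~\ref{lem:cases} and Theorem~\ref{thm:crit}, so are the critical points with $H\ge0$ and $k=0$. In cases (a)--(c), so are all those with $H\ge0$ and $k<r$. By \eqref{count}, almost every limit therefore has $H\ge0$ and $k\ge1$, with $k=r$ in cases (a)--(c).

Let $k=r$. In the coordinates of this section, Lemma~\ref{lem:gap} and the Eckart--Young theorem show that $\pi(W^\circ)$ is the best approximation of $Q$ of rank at most $r$. So $W^\circ$ is a global minimizer. Nearby products have rank $r$, whence $S=\gamma(A+\alpha)^{-1}\beta$ and
$$f-f(W^\circ)=O(\|y\|^2)=O(g^2).$$
By \eqref{F}, the values $f-f(W^\circ)$ then decay geometrically along the orbit, and so do $g$ and the step lengths.
\end{proof}

The proof does not extend as it stands to real networks with four layers. Take $X=I$, $Y=\diag(2,1)$, $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
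$$W_1=J\diag(2,s),\qquad W_2=W_3=J\diag(1,0)J^{-1},\qquad W_4=\diag(1,t)J^{-1}.$$
These points are all critical, and $\lambda=O(|st|)$. A computation gives $\tr(B|_T)=(\frac4{11}+o(1))st$. So \eqref{trace} fails near the point $s=t=0$. We do not know whether that point is avoided.

\section{Behavior under changes of the loss}\label{sec:loss}

For scalar output, neither the square loss nor condition \eqref{data} is needed. Let $\K=\R$ and $d_N=1$, and let $f=\ell\circ\pi$, where $\ell$ is a real analytic function on $\R^{1\times d_0}$.

\begin{theorem}\label{thm:loss}
For almost every initial point the following holds. If the gradient flow converges, or if gradient descent converges inside the region $\eta\|H\|_{\rm op}<1$ without ever leaving it, then $\nabla\ell(\pi)=0$ at the limit.

If $\ell$ is convex and bounded below, then $f(W(t))\to\inf\ell$ along the gradient flow from almost every initial point.
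\end{theorem}

\begin{proof}
Let $W^\circ$ be a critical point with $H\ge0$ and $\nabla\ell(\pi)\ne0$. Near $W^\circ$, the row $R=-\nabla\ell(\pi)$ is nonzero, so $R^*$ is injective. With $Z_j=W_j$ and $z_j=\xi_j$ we have
$$H=\nabla^2\ell(\dot S,\dot S)+B,$$
and \eqref{Bij} and \eqref{dS} hold as before. The critical points near $W^\circ$ satisfy $W_{N:2}=0$, so they form a null set. At $W^\circ$ the form $H$ is nonnegative and affine in $z_1$. As in Lemma~\ref{lem:reduce}, this gives $\dot S=0$ and $B=0$, so $H(W^\circ)=0$. Nearby, $H=B+O(\omega^2)$ and $\tr B=0$, while $\lambda\ge c\omega$. Thus \eqref{trace} holds.

The first assertion now follows from Theorem~\ref{thm:crit}, the avoidance of strict saddles and \eqref{count}. For the flow, apply these results with each $\eta\in\{1,\frac12,\frac13,\dots\}$.

Let $\ell$ be convex and bounded below. Then $\int g^2\,dt<\infty$ along every flow line. So the flow exists for all $t\ge0$, and $\|W(t)\|=O(\sqrt t)$ as $t\to\infty$. Almost every convergent flow line ends at a minimizer, by the first assertion and convexity.

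It remains to consider flow lines with $\|W(t)\|\to\infty$. The $D_j$ are conserved, so \eqref{proper} gives $\|\pi\|\ge c\|W\|^N$ for large $t$. Hence
$$g\ge\|W_{N:2}\|\,\|\nabla\ell(\pi)\|\ge c\|W\|^{N-1}\|\nabla\ell(\pi)\|.$$
For any fixed row $w$, convexity now gives
$$\ell(\pi)-\ell(w)\le\|\nabla\ell(\pi)\|\,\|\pi-w\|\le Cg\|W\|\le Cg\sqrt t .$$
Since $g^2$ is integrable, $\liminf g\sqrt t=0$. As $f$ decreases along the flow, its limit is at most $\ell(w)$.
\end{proof}

Theorem~\ref{thm:loss} covers least squares and logistic regression with arbitrary data. In particular, for almost every initial point of the flow, convergence of the risk does not require the assumption of Ji and Telgarsky~\cite{JT} that the initial risk be at most that of the zero predictor.

\begin{thebibliography}{99}
\bibitem{AMA} P.-A. Absil, R. Mahony, B. Andrews, Convergence of the iterates of descent methods for analytic cost functions, SIAM J. Optim. 16 (2005) 531--547.
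\bibitem{AMG} E. M. Achour, F. Malgouyres, S. Gerchinovitz, The loss landscape of deep linear neural networks: a second-order analysis, J. Mach. Learn. Res. 25 (2024).
\bibitem{ACGH} S. Arora, N. Cohen, N. Golowich, W. Hu, A convergence analysis of gradient descent for deep linear neural networks, ICLR, 2019.
\bibitem{BRTW} B. Bah, H. Rauhut, U. Terstiege, M. Westdickenberg, Learning deep linear neural networks: Riemannian gradient flows and convergence to global minimizers, Inf. Inference 11 (2022) 307--353.
\bibitem{BH} P. Baldi, K. Hornik, Neural networks and principal component analysis: learning from examples without local minima, Neural Networks 2 (1989) 53--58.
\bibitem{BS} A. J. G. Bento, C. M. Silva, Nonuniform $(\mu,\nu)$-dichotomies and local dynamics of difference equations, Nonlinear Anal. 75 (2012) 78--90.
\bibitem{CLC} Y. Chitour, Z. Liao, R. Couillet, A geometric approach of gradient descent algorithms in linear neural networks, Math. Control Relat. Fields 13 (2023).
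\bibitem{DH} S. S. Du, W. Hu, Width provably matters in optimization for deep linear neural networks, ICML, 2019.
\bibitem{Ef} A. Eftekhari, Training linear neural networks: non-local convergence and complexity results, ICML, 2020.
\bibitem{JT} Z. Ji, M. Telgarsky, Gradient descent aligns the layers of deep linear networks, ICLR, 2019.
\bibitem{Ka} K. Kawaguchi, Deep learning without poor local minima, NeurIPS, 2016.
\bibitem{Lee} J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, B. Recht, First-order methods almost always avoid strict saddle points, Math. Program. 176 (2019) 311--337.
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IH\'ES, 1965.
\bibitem{MVM} H. Min, R. Vidal, E. Mallada, On the convergence of gradient flow on multi-layer linear models, ICML, 2023.
\bibitem{MB} A.-A. Mu\c{s}at, N. Boumal, A non-autonomous center-stable set theorem for saddle avoidance in optimization, arXiv:2603.02782.
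\bibitem{NRT} G. M. Nguegnang, H. Rauhut, U. Terstiege, Convergence of gradient descent for learning linear neural networks, Adv. Contin. Discrete Models (2024).
\bibitem{PPW} I. Panageas, G. Piliouras, X. Wang, First-order methods almost always avoid saddle points: the case of vanishing step-sizes, NeurIPS, 2019.
\bibitem{QMMZ} J. Qiu, B. Ma, A. Milzarek, J. Zhang, Stochastic saddle avoidance beyond unit excitation and smoothness: a pathwise Lyapunov--Perron framework, arXiv:2608.03001.
\end{thebibliography}
\end{document}
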